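\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\sl Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\tens}{\otimes}
\newcommand{\cotens}{\mathbin{\Box_C}}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}
{\LARGE EXISTENCE OF CONNECTIONS IN\\[4pt] COALGEBRA GAUGE THEORY}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We determine which coalgebra principal bundles carry a strong connection. Over a perfect field, one exists if and only if the total space is an injective comodule and the modules associated to simple comodules are projective. For a faithfully flat quantum homogeneous space of a Hopf algebra of finite global dimension, this happens exactly when the base has finite global dimension. Faithful flatness alone is not enough. A counterexample lives on an exceptional Podle\'s sphere and also answers a question of Masuoka. Another, of dimension eight, has no connection at all. Finally, we characterise the structure coalgebras for which faithful flatness is always enough.

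\bigskip
\noindent Keywords: coalgebra bundle -- strong connection -- faithful flatness -- quantum sphere -- singularity category
\end{quote}

\section{Introduction}

In \cite{BM1} Brzezi\'nski and Majid built principal bundles $P(M,C,\psi,e)$ from an entwining map $\psi:C\tens P\to P\tens C$ and a group-like element $e\in C$, and described connections by means of connection forms. They constructed connections on trivial bundles, and on homogeneous ones equipped with a covariant splitting. The notion of connection was extended to all coalgebra bundles in \cite{BM2}. The connections which induce covariant derivatives on associated bundles are the {\em strong} ones \cite{Haj,DGH}, and their existence is now part of the definition of a principal extension \cite{BH2}. Here we determine when they exist.

Schauenburg and Schneider proved that a faithfully flat Hopf--Galois extension with bijective antipode has a strong connection \cite[Theorem~5.6]{SS}. Existence is also known when $C$ is coseparable and $\psi$ is bijective (see \cite{SS,BB}). In the other direction, for bijective $\psi$ a strong connection forces faithful flatness \cite{BH2}. The general existence problem is raised in the introduction of \cite{SS}, where it is noted to be open even for quantum homogeneous spaces. The survey \cite{BH3} likewise records that the passage from faithful flatness to strong connections is not known for coalgebra bundles.

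Our first result, Theorem~\ref{main}, is a necessary and sufficient condition which assumes nothing about $C$ or $\psi$. It shows, for instance, that every faithfully flat bundle whose base has finite weak global dimension has a strong connection. For homogeneous spaces of Hopf algebras of finite global dimension we prove the converse as well (Theorem~\ref{hom}).

We then show that the theorem of Schauenburg and Schneider is false for coalgebra bundles, even with $\psi$ bijective. It already fails within the complex family of Podle\'s spheres \cite{Pod}, the family which motivated the theory (Example~\ref{sphere}). Moreover, a faithfully flat bundle satisfying the standing hypothesis $\psi(C\tens M)\subset M\tens C$ of \cite[Section~3]{BM1} can have no connection whatsoever (Example~\ref{none}). This leaves the question of the pairs $(C,e)$ for which the theorem remains true. Theorem~\ref{class} answers it for coalgebras of any dimension. In finite dimension the condition is that the trivial comodule should generate the singularity category.

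The closest recent work is that of Skryabin \cite{Sk}. For a Hopf algebra faithfully flat on both sides over a coideal subalgebra, he proves that the two kinds of relative Hopf modules are projective and injective respectively, provided the subalgebra has finite weak global dimension or the quotient coalgebra has finite global dimension \cite[Theorem~8.6]{Sk}. Whether projectivity holds without such a proviso is a question of Masuoka \cite[Question~1.9]{Mas}, left open in \cite{Sk}. Example~\ref{sphere} answers it in the negative.
\vspace{12pt}

{\sc Preliminaries.} The ground field $k$ is perfect. We use Sweedler notation, and write right coactions as $\Delta_Rv=v_{(0)}\tens v_{(1)}$. The coinvariants of a comodule $Y$ are $Y^{coC}=\{v\in Y\mid\Delta_Rv=v\tens e\}$.

An entwining map $\psi(c\tens u)=u_\alpha\tens c^\alpha$ satisfies
\[
(uv)_\alpha\tens c^\alpha=u_\alpha v_\beta\tens c^{\alpha\beta},\qquad 1_\alpha\tens c^\alpha=1\tens c,
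\]
\[
u_\alpha\tens\Delta c^\alpha=u_{\alpha\beta}\tens c_{(1)}{}^\beta\tens c_{(2)}{}^\alpha,\qquad u_\alpha\epsilon(c^\alpha)=u\epsilon(c).
\]
It gives a coaction $\Delta_Ru=\psi(e\tens u)$ on $P$, which is left linear over the subalgebra $M=P^{coC}$. One has a {\em $\psi$-principal bundle} $P(M,C,\psi,e)$ when
\[
\chi_M:P\tens_MP\to P\tens C,\qquad u\tens_Mv\mapsto u\Delta_Rv
\]
is bijective \cite[Proposition~2.2]{BM1}. As in \cite{BM1}, $\psi$ need not be bijective. We call the bundle {\em faithfully flat} if $P$ is faithfully flat both as a left and as a right $M$-module. The module {\em associated} to a left $C$-comodule $V$ is the left $M$-module $\Gamma(V)=P\cotens V$.

An {\em entwined module} is a right $P$-module and right $C$-comodule $N$ with $\Delta_R(nu)=n_{(0)}\psi(n_{(1)}\tens u)$. The forgetful functor from entwined modules to comodules has the left adjoint $Y\mapsto Y\tens P$, where the coaction is $v\tens u\mapsto v_{(0)}\tens\psi(v_{(1)}\tens u)$. For $Y=P$ this coaction is denoted by $\Delta_R^2$. It restricts to the kernel $\Omega^1P$ of the product map, and $\dd u=1\tens u-u\tens1$. If $N$ is an entwined module then so is $N\tens C$, and $\Delta_R:N\to N\tens C$ is a monomorphism of entwined modules. We use three standard facts.

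(F1) A right comodule $Y$ is injective iff it is a summand of some $U\tens C$, iff $Y\cotens-$ is exact \cite[Appendix~2]{Tak}. Direct sums of injective comodules are injective. A colinear map between injective comodules is bijective if it is bijective on socles. The socle of $Y$ is $Y\cotens C_0$, where $C_0$ is the coradical.

(F2) For a faithfully flat bundle, $L\mapsto L\tens_MP$ is an equivalence from right $M$-modules to entwined modules, with inverse $N\mapsto N^{coC}$ (see \cite{Br} and \cite[Lemma~1.7]{SS}).

(F3) Let $P$ be an algebra and a right $C$-comodule. Suppose that $M=P^{coC}$ is a unital subalgebra, that $\Delta_R$ is left $M$-linear and that $\chi_M$ is bijective. Then exactly one linear map $\psi$ satisfies $\Delta_R(uv)=u_{(0)}\psi(u_{(1)}\tens v)$, and $P(M,C,\psi,e)$ is a $\psi$-principal bundle \cite{BH1}.

\section{Existence of Strong Connections}

We work with the universal differential calculus, and take our definitions from \cite{BM2,BH2}.

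\begin{df}\label{conn}
A {\em connection} in $P(M,C,\psi,e)$ is a left $P$-linear projection $\Pi$ on $\Omega^1P$, with kernel $P(\Omega^1M)P$, such that $\Pi\circ\dd$ is colinear. A {\em strong connection} is a left $M$-linear, right $C$-colinear section $s:P\to M\tens P$ of the product map such that $s(1)=1\tens1$.
\end{df}

A strong connection gives the connection $\Pi(\sum u_i\tens v_i)=\sum u_is(v_i)$. Indeed, $\Pi$ kills $P(\Omega^1M)P$, the map $\id-\Pi$ takes values in this space, and $\Pi(\dd v)=s(v)-v\tens1$ is colinear. The original definition \cite[Definition~3.3]{BM1} demands more covariance of $\Pi$, so a bundle without connections in the above sense has none in that sense either.

A trivial bundle is isomorphic to $M\tens C$ as a module and comodule. We begin with a substitute for this isomorphism. It is a coalgebra counterpart of a criterion of Auslander and Reiten for projective bimodules over finite-dimensional algebras \cite{AR}.

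\begin{lemma}\label{split}
Let $k$ be algebraically closed, and let $X$ be a left $M$-module with an $M$-linear right coaction of $C$. Suppose that $X$ is an injective comodule and that $X\cotens V$ is a projective module for every simple left comodule $V$. Then, as a module and comodule,
\[
X\cong\bigoplus_T\Hom^C(T,X)\tens E(T).
\]
Here $T$ runs over the simple right comodules up to isomorphism, and $E(T)$ is the injective hull of $T$. The isomorphism extends the isotypic decomposition of the socle.
\end{lemma}
\pf Every left comodule $V$ is the union of a continuous well-ordered chain with simple factors. The functor $X\cotens-$ is exact and preserves directed unions. Hence $X\cotens V$ is the union of a continuous chain with projective factors, and so is projective.

Let $X_0=\bigoplus_T\Hom^C(T,X)\tens T$ be the socle of $X$. Since $X/X_0\cong X\cotens(C/C_0)$ is projective, there is an $M$-linear retraction $p:X\to X_0$. Extend each inclusion $T\subset E(T)$ along $\Delta_R:T\to T\tens C$ to a colinear map $r_T:T\tens C\to E(T)$. The map
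\[
\Big(\bigoplus_T\id\tens r_T\Big)\circ(p\tens\id)\circ\Delta_R:\ X\to\bigoplus_T\Hom^C(T,X)\tens E(T)
\]
is $M$-linear and colinear. It is the identity on $X_0$, which is the socle of both sides, so it is bijective by (F1). \epf

\begin{thm}\label{main}
For any $\psi$-principal bundle $P(M,C,\psi,e)$ the following are equivalent:

1. There is a strong connection.

2. $P$ is an injective comodule, and $\Gamma(V)$ is projective for every simple left comodule $V$.

\noindent If the bundle is faithfully flat then $P$ is an injective comodule, and these conditions are also equivalent to each of the following:

3. $\Gamma(V)$ has finite flat dimension for every simple left comodule $V$.

4. Every entwined module is injective as a comodule.

\noindent In particular, a faithfully flat bundle has a strong connection whenever $M$ has finite weak global dimension.
\end{thm}
\pf $1\Rightarrow2$ (cf.\ \cite{BH2}). Cotensoring $s$ with $V$ gives an $M$-linear section of $M\tens\Gamma(V)\to\Gamma(V)$, so $\Gamma(V)$ is projective. Choose a $k$-linear retraction $f:P\to M$. Writing $s(v)=\sum m_i\tens v_i$, put $r(u\tens_Mv)=\sum f(um_i)v_i$. This is a well-defined colinear map with $r(1\tens_Mv)=v$. Thus $P$ is a summand of the comodule $P\tens_MP\cong P\tens C$.

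$2\Rightarrow1$. Let $\bar k$ be the algebraic closure of $k$. Every simple $C\tens\bar k$-comodule is a composition factor of $V\tens\bar k$ for some simple $V$, and $V\tens\bar k$ is semisimple because $k$ is perfect. Hence Condition~2 survives extension of scalars to $\bar k$. A strong connection over $\bar k$ gives one over $k$: restrict it to $P$ and apply a $k$-linear retraction $\bar k\to k$ to the scalars. We may therefore assume $k=\bar k$.

Decompose $P$ by Lemma~\ref{split}. Each module $\Hom^C(T,P)\cong\Gamma(T^*)$ is projective, so its action map has an $M$-linear section $\sigma_T$. For $T=ke$ this module is $M$, and we take $\sigma_T(m)=m\tens1$. Then $s=\bigoplus_T\sigma_T\tens\id_{E(T)}$ is an $M$-linear colinear section of the product. It is unital because $1\in P$ corresponds to $1\tens e\in M\tens E(ke)$.

Now let the bundle be faithfully flat. By right flatness, $\chi_M$ induces natural isomorphisms of left $P$-modules
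\begin{equation}\label{triv}
P\tens_M\Gamma(V)\cong(P\tens C)\cotens V\cong P\tens V.
\end{equation}
By right faithful flatness $\Gamma$ is therefore exact, so $P$ is injective.

$1\Rightarrow4$. By (F2) an entwined module has the form $L\tens_MP$. The map $\id\tens_Ms$ makes it a comodule summand of $L\tens P$, which is a direct sum of copies of $P$.

$4\Rightarrow3$. Short exact sequences of entwined modules now split as sequences of comodules. Hence $L\mapsto(L\tens_MP)\cotens V$ is an exact functor on right $M$-modules. The natural map $L\tens_M\Gamma(V)\to(L\tens_MP)\cotens V$ is bijective for free $L$, and so for all $L$ by right exactness. Thus $\Gamma(V)$ is flat.

$3\Rightarrow2$. Let $\Gamma=\Gamma(V)$ have flat dimension $n$, and suppose that $n\geq1$. For every right $M$-module $L$, right flatness and (\ref{triv}) give
\[
\Tor_n^M(L\tens_MP,\Gamma)\cong\Tor_n^P(L\tens_MP,P\tens_M\Gamma)=0.
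\]
By left faithful flatness $L$ embeds in $L\tens_MP$. Since $\Tor_{n+1}^M(-,\Gamma)=0$, it follows that $\Tor_n^M(L,\Gamma)=0$ for all $L$, a contradiction. So $\Gamma$ is flat.

As $V$ is finite-dimensional, (\ref{triv}) provides a map $M^r\to\Gamma$ which becomes a split surjection under $P\tens_M-$. It is surjective by faithful flatness. Its kernel becomes finitely generated under $P\tens_M-$, and hence is finitely generated by the same argument. Thus $\Gamma$ is flat and finitely presented, so it is projective. \epf

For homogeneous spaces, the passage from finite weak global dimension to projectivity of the $\Gamma(V)$ and to Condition~4 is due to Skryabin \cite[Theorems~8.4 and~8.6]{Sk}. Perfectness was used only in $2\Rightarrow1$. Over an arbitrary field, a strong connection exists iff one exists over $\bar k$, so the theorem can be applied after extending scalars.

We end the section by showing that faithful flatness does not guarantee even an ordinary connection.

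\begin{ex}\label{none}
There is a $\psi$-principal bundle with $\dim P=8$ and $\dim C=4$ which has no connection, although $P$ is free over $M$ on both sides, $\psi$ is bijective and $\psi(C\tens M)\subset M\tens C$.
\end{ex}
\pf In $B={\rm Mat}_2(k)$ let $x=E_{12}$, $t=E_{21}$ and $z={\rm diag}(-1,1)$, so that $xz=x=-zx$. Let $M=k1\oplus kx$. Then $\{1,t\}$ is both a left and a right $M$-basis of $B$. The map $\partial b=bx-xbz$ is left $M$-linear, with $\partial1=0$ and $\partial t=1$. Hence $\partial^2=0$ and $\ker\partial=M$.

Let $P=B\oplus Bj$, with $j$ central and $j^2=1$. Let $C$ have basis $e,y,g,w$, where $e,g$ are group-like, $\Delta y=e\tens y+y\tens e$ and $\Delta w=g\tens w+w\tens g$. The formulae
\[
\Delta_Rb=b\tens e+\partial b\tens y,\qquad\Delta_R(bj)=bj\tens g+xbj\tens w
\]
define a left $M$-linear coaction with coinvariants $M$. In the left $P$-bases given by $1,t,j,tj$ and by $e,y,g,w$, the map $\chi_M$ is block diagonal with blocks
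\[
\begin{pmatrix}1&0\\ t&1\end{pmatrix},\qquad j\begin{pmatrix}1&x\\ t&xt\end{pmatrix}.
\]
Both are invertible, the second because $xt-tx=-z$. By (F3) we have a bundle. Substitution in the identity of (F3) shows that
\[
\begin{array}{ll}
\psi(e\tens b)=b\tens e+\partial b\tens y,&\psi(y\tens b)=zbz\tens y,\\
\psi(e\tens bj)=bj\tens g+xbj\tens w,\quad&\psi(y\tens bj)=-zbj\tens w,\\
\psi(g\tens b)=b\tens g,&\psi(w\tens b)=b\tens w,\\
\psi(g\tens bj)=bj\tens e+bxj\tens y,&\psi(w\tens bj)=-bzj\tens y.
\end{array}
\]
This map is block triangular with bijective diagonal blocks, and it sends $C\tens M$ into $M\tens C$.

Suppose that $\Pi$ is a connection, and put $s(u)=\Pi(\dd u)+u\tens1$. Then $s:P\to P\tens P$ is left $M$-linear and colinear for $\Delta_R^2$, and $s(u)-1\tens u\in P(\Omega^1M)P$. On any comodule, write $\partial$ for the sum of the coefficients of $y$ and $w$ in the coaction. We have $\partial s(j)=s(xj)=xs(j)$, so $x\partial s(j)=0$.

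The decomposition of $P\tens P$ into the four spaces $Bj^m\tens Bj^n$ is compatible with $\partial$, with left multiplication by $x$ and with the subspace $P(\Omega^1M)P$. Let $\sum a_i\tens b_ij$ be the component of $s(j)$ in $B\tens Bj$. It differs from $1\tens j$ by an element of $P(\Omega^1M)P$, so $\sum a_ib_i=1$. Since $\partial(a\tens bj)=a\tens xbj-\partial a\tens zbj$ and $x\partial a=xax$, the equation $x\partial s(j)=0$ gives
\[
\sum(xa_i\tens xb_i-xa_ix\tens zb_i)=0.
\]
Applying $a\tens b\mapsto atb$, we obtain $0=\sum xa_i(\partial t)b_i=x$, which is absurd. \epf

\section{Quantum Homogeneous Spaces}

Let $H$ be a Hopf algebra and $\pi:H\to C$ a surjective coalgebra map whose kernel is a right ideal. Following \cite[Example~2.5]{BM1}, take $P=H$, $e=\pi(1)$ and
\[
\psi(\pi(v)\tens u)=u_{(1)}\tens\pi(vu_{(2)}).
\]
Then $\Delta M\subset H\tens M$, and $\psi$ is bijective if the antipode $S$ is. The map $\chi_M$ is always surjective, since it sends $Su_{(1)}\tens_Mu_{(2)}$ to $1\tens\pi(u)$. When it is bijective we call the bundle {\em homogeneous}. For such bundles the last assertion of Theorem~\ref{main} has a converse.

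\begin{thm}\label{hom}
Let $H(M,C,\psi,e)$ be a faithfully flat homogeneous bundle.

1. Suppose that $H$ has finite left global dimension $d$. Then a strong connection exists iff $M$ has finite weak global dimension, iff $M$ has finite global dimension. In that case $M$ has projective dimension at most $d$ as an $M$-bimodule.

2. Suppose that $H$ is cosemisimple. Then a strong connection exists iff $C$ is cosemisimple.
\end{thm}
\pf 1. The weak global dimension of $M$ is at most its left or right global dimension, and these are at most its projective dimension as a bimodule. In view of Theorem~\ref{main}, it is enough to bound the latter by $d$ when a strong connection $s$ exists.

Let $G$ be the space of coinvariants of $H\tens H$ under $\Delta_R^2$. It is an $M$-bimodule under the outer actions. The bijection $u\tens v\mapsto u_{(1)}\tens u_{(2)}v$ carries $\Delta_R^2$ to $\id\tens\Delta_R$. It therefore identifies $G$ with $H\tens M$, where
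\begin{equation}\label{bim}
m(h\tens n)m'=m_{(1)}h\tens m_{(2)}nm'.
\end{equation}
In particular $G$ is a free right $M$-module, and $M\tens G$ is a free bimodule. Since $s$ is colinear, $s\tens\id$ maps $G$ into $M\tens G$. It is a bimodule section of the left action, so $H\tens M$ is a projective bimodule.

We finish with the usual comparison between $H$-modules and bimodules (cf.\ \cite{Kra}). Formula (\ref{bim}) makes $F\tens M$ a bimodule for every left $H$-module $F$. This functor is exact and sends $k$ to $M$, and we have just shown that it preserves projectives. Apply it to a projective resolution of $k$ of length at most $d$.

2. Write $H=k1\oplus H'$ as a right $H$-comodule. Any right $C$-comodule $Y\cong Y\tens1$ is then a comodule summand of the entwined module $Y\tens H$. Hence Condition~4 of Theorem~\ref{main} holds iff all $C$-comodules are injective. \epf

Now let $k=\mathbb C$, and let $q\neq0$ not be a root of unity. We use the generators of $U=U_q(sl_2)$ with
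\[
\Delta E=E\tens K+1\tens E,\qquad\Delta F=F\tens1+K^{-1}\tens F,\qquad\Delta K=K\tens K.
\]
They act on $W=\mathbb C^2$ by $E=E_{12}$, $F=E_{21}$ and $K={\rm diag}(q,q^{-1})$. The matrix coefficients of the modules $W^{\tens m}$ span the Hopf algebra $H={\cal O}(SL_q(2))$, which is cosemisimple and has bijective antipode.

The Podle\'s spheres embed in $H$ as the invariants of twisted primitive elements of $U$ \cite{DK}. When such an element acts semisimply, M\"uller and Schneider showed that the quotient coalgebra is cosemisimple and the extension is faithfully flat \cite{MS}. We take one of the exceptional complex parameters at which it does not act semisimply. Put
\[
X=(q-q^{-1})(E-q^{-1}FK)+2K.
\]
Then $\epsilon(X)=2$ and
\begin{equation}\label{cop}
\Delta X=X\tens K+1\tens(X-2K),
\end{equation}
so $X-2$ is twisted primitive. The subalgebra $\mathbb C[X]$ is a right coideal of $U$. Its annihilator in $H$ is therefore a coideal and a right ideal, and we let $C$ be the quotient of $H$ by it. The base is the quantum sphere
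\[
M=\{h\in H\mid h_{(1)}\langle X,h_{(2)}\rangle=2h\}.
\]

\begin{ex}\label{sphere}
These data define a faithfully flat homogeneous bundle with bijective $\psi$ which has no strong connection. For some one-dimensional left comodule $V$, the module $\Gamma(V)$ has infinite flat dimension.
\end{ex}
\pf The numbers $\mu_n=q^n+q^{-n}$, $n\geq0$, are distinct. Consider the $\mathbb C[X]$-modules
\[
J_0=\mathbb C[X]/(X-2),\qquad J_n=\mathbb C[X]/(X-\mu_n)^2\quad(n\geq1).
\]
For any $\mathbb C[X]$-module $J$, equation (\ref{cop}) makes $X$ act on $J\tens W=J\oplus J$ by
\[
\Xi=\begin{pmatrix}qX&q-q^{-1}\\ q^{-1}-q&q^{-1}X\end{pmatrix}.
\]
If $X=t+t^{-1}$, then the characteristic polynomial of $\Xi$ has the roots $y_\pm=q^{\pm1}t+q^{\mp1}t^{-1}$. We claim that
\begin{equation}\label{fusion}
J_0\tens W\cong J_1,\quad J_1\tens W\cong J_0\oplus J_0\oplus J_2,\quad J_n\tens W\cong J_{n-1}\oplus J_{n+1}\ \ (n\geq2).
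\end{equation}

For $J_0$ take $t=1$. Then $\Xi$ is a non-scalar matrix with the double eigenvalue $\mu_1$, as required. For $n\geq1$, identify $J_n$ with $\Lambda=\mathbb C[t]/(t-q^n)^2$, on which $X$ acts as $t+t^{-1}$. This is possible because the derivative of $t+t^{-1}$ does not vanish at $q^n$. The difference $y_+-y_-=(q-q^{-1})(t-t^{-1})$ is a unit of the local ring $\Lambda$, so $\Xi$ is conjugate over $\Lambda$ to ${\rm diag}(y_+,y_-)$. At $t=q^n$ the function $y_\pm$ has value $\mu_{n\pm1}$. Its derivative there vanishes only if $q^{2(n\pm1)}=1$, that is, only for $y_-$ and $n=1$. This proves (\ref{fusion}), which follows the familiar pattern of translation functors in category ${\cal O}$ for $sl_2$.

The indecomposable summands of the $\mathbb C[X]$-modules $W^{\tens m}$, $m\geq0$, are thus exactly the $J_n$. Their matrix coefficients span $C$, so
\[
C=\mathbb Ce\oplus\bigoplus_{n\geq1}J_n^*
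\]
as a coalgebra. The algebras $J_n$ are Frobenius, so $C$ is projective as a left and as a right comodule over itself. It is not cosemisimple.

By \cite[Theorem~2.2]{SS}, if $\psi$ is bijective and the map $\chi:H\tens H\to H\tens C$, $u\tens v\mapsto u\Delta_Rv$, is a split surjection of right comodules, then $\chi_M$ is bijective and $H$ is a projective right $M$-module. This applies here because $H\tens C$ is a projective comodule. Next, $\psi^{-1}$ gives a right $M$-linear left coaction $u\mapsto\psi^{-1}(u\tens e)$, with the same coinvariants $M$ and with canonical map $\psi^{-1}\circ\chi$. The left-handed version of the same theorem \cite[Remarks~1.11 and~2.3]{SS} shows that $H$ is a projective left $M$-module.

Since $\mathbb Ce$ is a direct summand of the coalgebra $C$, the two coactions provide a left and a right $M$-linear retraction of $H$ onto $M$. Hence $H$ is a projective generator on both sides, and the bundle is faithfully flat. It has no strong connection by Part~2 of Theorem~\ref{hom}. The last assertion follows from Theorem~\ref{main}, since the simple $C$-comodules are one-dimensional. \epf

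Masuoka asked whether, for $H$ left faithfully flat over a right coideal subalgebra $A$, every nonzero relative Hopf module in ${}_A{\cal M}^H$ is a projective generator over $A$ (see \cite[Introduction]{Sk}). In our example $M$ is a right coideal subalgebra of $H^{\rm cop}$, and $\Gamma(V)$ is such a Hopf module. So the answer is negative, even when the Hopf algebra is cosemisimple and faithfully flat on both sides.

\section{Bundles with a Given Structure Coalgebra}

We now fix $(C,e)$ and let the bundle vary. For a right comodule $Y$ and a finite-dimensional subcoalgebra $D\subset C$, write $Y_D=\{v\in Y\mid\Delta_Rv\in Y\tens D\}$. The comodule $Y$ is the directed union of the $Y_D$.

\begin{df}
Let $I$ be an injective right comodule with a colinear endomorphism $\partial$ such that $\partial^2=0$. We call $(I,\partial)$ {\em $e$-exact} if:

1. The restriction of $\partial$ to $I^{coC}$ is exact, i.e.\ its kernel equals its image.

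2. For each finite-dimensional subcoalgebra $D$ there is a finite-dimensional subcoalgebra $D'$ with $I_D\cap\ker\partial\subset\partial(I_{D'})$.

\noindent We call $(C,e)$ {\em regular} if $\ker\partial$ is injective for every $e$-exact $(I,\partial)$.
\end{df}

Condition~2 implies that $\partial$ is exact on $I$, and is equivalent to this when $C$ is finite-dimensional.

\begin{thm}\label{class}
Let $e$ be a group-like element of a coalgebra $C$. The following are equivalent:

1. Every faithfully flat $\psi$-principal bundle $P(M,C,\psi,e)$ has a strong connection.

2. Every such bundle with $P$ free over $M$ on both sides has a strong connection.

3. The pair $(C,e)$ is regular.
\end{thm}
\pf The implication $1\Rightarrow2$ is trivial.

$3\Rightarrow1$. We verify Condition~4 of Theorem~\ref{main}. By (F2), an entwined module $N$ has a left resolution by direct sums of copies of $P$. It also has a right resolution by entwined modules of the form $Y\tens C$. Splice the two resolutions, and let $(I,\partial)$ be the direct sum of all the terms. Then $I$ is an entwined module which is injective as a comodule, $\partial$ is an exact endomorphism of it, and $N$ is a summand of $\ker\partial$. It remains to show that $(I,\partial)$ is $e$-exact. Exactness on $I^{coC}$ follows from (F2).

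Given $D$, let $I'$ be the product, in the category of entwined modules, of copies of $I$ indexed by the set $I_D\cap\ker\partial$. By (F2) this product exists and $\partial$ is exact on it. The forgetful functor has a left adjoint, so $I'$ is also the product in comodules. As $Y_D\cong\Hom^C(D^*,Y)$ naturally in $Y$, we get $I'_D=\prod I_D$. Let $\zeta\in I'_D$ have $v$-th component $v$ for every index $v$. Then $\partial\zeta=0$, so $\zeta=\partial\eta$, where $\eta\in I'_{D'}$ for some $D'$. Taking components gives $I_D\cap\ker\partial\subset\partial(I_{D'})$.

$2\Rightarrow3$. Let $(I,\partial)$ be $e$-exact with $\ker\partial$ not injective. In particular $C\neq C_0$. We construct a bundle without a strong connection in three steps.

\medskip
{\em Step 1: the base and the comodule.} Choose an infinite-dimensional vector space $W$ with $\dim W\geq\dim I$, and let $R={\rm End}(W)^{\rm op}$. Each space $\Hom(W,Y)$ is a left $R$-module by precomposition, and $W\cong W\oplus W$ gives $R\cong R\oplus R$. Let $Z=k[x]/(x^2)$, embedded in ${\rm Mat}_2(k)$ by $x=E_{12}$, and put
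\[
M=Z\tens R\ \subset\ Q={\rm Mat}_2(k)\tens R.
\]
Then $Q$ is free of rank two over $M$ on both sides. Hence $Q\cong M$ as a left $M$-module.

For a right comodule $Y$, put $\widehat Y=\bigcup_D\Hom(W,Y_D)$. The identifications $\Hom(W,Y_D\tens D)=\Hom(W,Y_D)\tens D$ give $\widehat Y$ an $R$-linear coaction. The functor $Y\mapsto\widehat Y$ is additive and preserves kernels. It takes $W\tens C$ to $R\tens C$, and $\widehat Y^{coC}=\Hom(W,Y^{coC})$. Splitting a line off $W$ exhibits $Y$ as a comodule summand of $\widehat Y$. Let $x$ act on $I$ by $\partial$, and put
\[
J=I\oplus(Z\tens W\tens C),\qquad N=\widehat J=\widehat I\oplus(M\tens C).
\]
Thus $N$ is a left $M$-module with an $M$-linear coaction. It has the following three properties.

(a) {\em $\widehat I$ is a projective $M$-module.} The comodule $I$ is a summand of $W\tens C$, so $\widehat I$ is a summand of the free $R$-module $R\tens C$. By Condition~2 of $e$-exactness, a linear map $W\to I_D\cap\ker\partial$ lifts through $\partial$ to $I_{D'}$. So there is an exact sequence of $R$-modules
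\[
0\to L\to\widehat I\stackrel{\partial}{\longrightarrow}L\to0,\qquad L=\widehat{\ker\partial}.
\]
The ring $R$ is von Neumann regular, so $L$ is flat. By a theorem of Benson and Goodearl \cite[Theorem~2.5]{BG}, a flat module occurring at both ends of a short exact sequence with projective middle term is projective. Hence the sequence splits, and $\widehat I\cong M\tens_RL$ is projective.

(b) {\em $N^{coC}$ is a free $M$-module of rank one.} By Condition~1 of $e$-exactness, $I^{coC}$ is a free $Z$-module. So $J^{coC}\cong Z\tens W$, and $N^{coC}\cong\Hom(W,Z\tens W)=M$.

(c) {\em $Q\tens_MN\cong Q\tens C$ as a left $Q$-module and right comodule.} Since $I$ is a summand of $W\tens C$, the Eilenberg swindle gives $J\cong W\tens C$ as comodules. Hence $N\cong R\tens C$, $R$-linearly and colinearly. We have ${\rm Mat}_2(k)\cong k^2\tens Z$ as a $({\rm Mat}_2(k),Z)$-bimodule, so
\[
Q\tens_MN\cong k^2\tens N\cong k^2\tens R\tens C.
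\]
Finally, $k^2\tens R\cong k^2\tens(R\oplus R)\cong Q$ as left $Q$-modules.

\medskip
{\em Step 2: the total space.} For an algebra $B\supset M$, call a left $M$-linear map $f:N\to B$ a {\em frame} if
\[
\theta_f:B\tens_MN\to B\tens C,\qquad b\tens_Mn\mapsto bf(n_{(0)})\tens n_{(1)}
\]
is bijective. Any $B$-linear colinear map $\theta$ between these spaces equals $\theta_f$ for $f(n)=(\id\tens\epsilon)\theta(1\tens_Mn)$. So (c) provides a frame $f_0:N\to Q$. We turn it into a frame which is itself bijective.

Write $C=C'\oplus kc$ as a vector space, with $C_0\subset C'$ and $c\neq0$. Then $N=N'\oplus N''$ as an $M$-module, where
\[
N'=\widehat I\oplus(M\tens C'),\qquad N''=M\tens c,
\]
and $N'$ contains the socle of $N$. The module $N'$ is free. Indeed, if $C$ is finite-dimensional, then $N'=\Hom(W,I\oplus(Z\tens W\tens C'))\cong M$ as in (b), because $\partial$ is exact on $I$. If $C$ is infinite-dimensional, then $\widehat I$ is projective and generated by $\dim C=\dim C'$ elements, and the swindle gives $N'\cong M\tens C'$. Since $Q\cong M$, there are a vector space $U$ and left $M$-linear bijections
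\[
\alpha:N''\to Q,\qquad\beta:N'\to Q\tens U.
\]

Make $k\oplus U$ an algebra with $U^2=0$, and let $P=Q\tens(k\oplus U)$. This algebra is free over $M$ on both sides. The map
\[
f:N\to P,\qquad f(n'+n'')=f_0(n')+\alpha(n'')+\beta(n')
\]
is an $M$-linear bijection. Let $f_1:N\to Q$ be its reduction modulo the ideal $Q\tens U$. The comodule $Q\tens_MN\cong N\oplus N$ is injective, and its socle is $Q\tens_M{\rm soc}\,N$. The maps $\theta_{f_1}$ and $\theta_{f_0}$ agree on this socle, so $\theta_{f_1}$ is bijective by (F1). By (c), $\theta_f$ is a map between free $P$-modules. It reduces to $\theta_{f_1}$ modulo an ideal of square zero, so it is bijective. Thus $f$ is a frame.

Let $n_0$ be a basis element of $N^{coC}$, as in (b). On coinvariants, $\theta_f$ is right multiplication by $f(n_0)$ on $P$, so $f(n_0)$ is invertible. Replacing $f$ by $n\mapsto f(n)f(n_0)^{-1}$, we may assume that $f(n_0)=1$. Transport the coaction from $N$ to $P$ along $f$. It is left $M$-linear, its coinvariants are $M$, and $\chi_M$ becomes $\theta_f$. By (F3) we have a $\psi$-principal bundle $P(M,C,\psi,e)$.

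\medskip
{\em Step 3: the obstruction.} The action of $x$ on $N$ is exact. As a comodule, the entwined module $(M/xM)\tens_MP$ is therefore
\[
N/xN\cong xN\cong\widehat{\ker\partial}\oplus(R\tens C).
\]
This has the non-injective comodule $\ker\partial$ as a summand. By Theorem~\ref{main}, the bundle has no strong connection. \epf

The theorem concerns bundles in the full generality of \cite{BM1}. We do not claim that the entwining map built in Step~2 is bijective, so for the narrower class of bijective entwinings we assert only that regularity is sufficient. The next proposition makes the condition explicit in the main cases.

\begin{prop}\label{crit}
1. The pair $(C,e)$ is regular if, for every simple right comodule $T\not\cong ke$, the functor $\Ext_C^n(T,-)$ vanishes for some $n\geq1$. In particular, it is regular if $C_0=ke$ or if $C$ has finite global dimension.

2. Let $C$ be finite-dimensional and $A=C^*$. Then $(C,e)$ is regular iff the left $A$-modules $ke$ and $A$ generate $D^b({\rm mod}\,A)$ as a thick subcategory. Equivalently, $ke$ generates the singularity category $D^b({\rm mod}\,A)/{\rm perf}\,A$ as a thick subcategory.
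\end{prop}
\pf 1. Let $(I,\partial)$ be $e$-exact and $L=\ker\partial$. The exact sequence $0\to L\to I\to L\to0$ gives $\Ext_C^1(T,L)\cong\Ext_C^n(T,L)$ for all $n\geq1$. It also identifies $\Ext^1_C(ke,L)$ with the homology of $I^{coC}$, which is zero. Thus $\Ext_C^1(T,L)=0$ for every simple $T$, and $L$ is injective.

2. Right $C$-comodules are left $A$-modules. Krause showed that the homotopy category $K({\rm Inj}\,A)$ of complexes of injectives is compactly generated, and that injective resolutions identify $D^b({\rm mod}\,A)$ with its compact objects. Moreover, the graded morphisms from the resolution of a module $Y$ to a complex $I^\bullet$ form the cohomology of $\Hom_A(Y,I^\bullet)$ \cite[Lemma~2.1, Proposition~2.3]{Kr}. By \cite[Theorem~2.1]{Nee}, the thick subcategory generated by a set of compact objects contains all compact objects iff no nonzero object is right orthogonal to all their shifts.

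So $ke$ and $A$ generate iff every exact complex of injectives with exact coinvariants is contractible, that is, has injective cycles. This is equivalent to regularity. In one direction, pass from a complex to the direct sum of its terms. In the other, pass from $(I,\partial)$ to the complex with $I$ in every degree. \epf

\begin{ex}
Let $C=ke\oplus C'$ be a direct sum of finite-dimensional coalgebras. All faithfully flat bundles with structure coalgebra $(C,e)$ have strong connections iff $C'$ has finite global dimension. The least dimension of the structure coalgebra of a faithfully flat bundle without a strong connection is three.
\end{ex}
\pf Here $A=k\times A'$ with $A'=(C')^*$, and $ke$ and $A$ generate $D^b({\rm mod}\,k)\times{\rm perf}\,A'$. This is the whole bounded derived category iff $A'$ has finite global dimension. The choice $A'=k[x]/(x^2)$ gives a non-regular pair of dimension three. A coalgebra of dimension at most two containing $e$ either is cosemisimple or has $C_0=ke$, so it is regular by Proposition~\ref{crit}. \epf

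\end{document}
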